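\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{cor}[theor]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theor]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\g}{\mathfrak g}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title[Sharp Comparison Theorems on Principal Bundles]{Jacobi Equations and Sharp Comparison Theorems for sub-Riemannian Structures on Principal Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A connection on a principal $G$-bundle over a Riemannian manifold defines a sub-Riemannian structure, whose extremals describe a charged particle in a gauge field. Li and Zelenko asked for estimates of the number of conjugate points along these extremals through the curvature of the base and the curvature form of the connection. They gave such estimates when $\dim G=1$, the distribution is contact and the field is uniform. Here two-sided estimates are obtained for every Lie group and every connection, with optimal rates of growth. They involve the magnetic curvature operator and one further scalar, which vanishes for abelian groups and cannot be dispensed with in general. We also prove a lower estimate that uses only the trace of the curvature operator and the same scalar. For Yang--Mills fields this trace is bounded below by the Ricci curvature of the base. For abelian Yang--Mills fields the resulting diameter bound does not depend on the field.
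\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a Lie group of dimension $r\ge1$ with Lie algebra $\g$, and let ${\rm pr}:M\to B$ be a principal $G$-bundle over a Riemannian manifold of dimension $N+1\ge2$. Fix a connection form $\varpi$, with curvature form
$$F(X,Y)=d\varpi(X,Y)+[\varpi(X),\varpi(Y)].$$
The spaces $\mathcal D_q=\ker\varpi_q$ are identified with the tangent spaces of $B$, and this turns $\mathcal D$ into a sub-Riemannian structure of corank $r$. We assume that $M$ is connected and $\mathcal D$ is bracket generating. All Carnot groups are of this type. Our calculations are local, so they also cover every corank 1 structure with a transversal infinitesimal symmetry.

The letters $\nabla$ and $R$ stand for the Levi-Civita connection and the curvature tensor of $B$, and $\nabla F$ is the covariant derivative of $F$ in horizontal directions. The field is \emph{uniform} if $\nabla F=0$. It is a \emph{Yang--Mills field} if $\sum_i(\nabla_{e_i}F)(e_i,\cdot)=0$ for orthonormal frames $\{e_i\}$.

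\subsection{Normal extremals}
Let $h$ be the sub-Riemannian Hamiltonian and let $\lambda(t)$ be a trajectory of $\vec h$ on the level $\{h=\frac12\}$. Denote its projections to $M$ and $B$ by $q(t)$ and $\gamma(t)$. The restriction of $-\lambda(t)$ to the fiber of ${\rm pr}$ is a constant $\mu\in\g^*$, called the \emph{charge}. The normal extremals are described by Wong's equation (\cite[Chapter 12]{Mo})
\begin{equation}\label{wong}
\nabla_t\dot\gamma=J\dot\gamma,\qquad \la JX,Y\ra=\mu\bigl(F_{q(t)}(X,Y)\bigr).
\end{equation}

\subsection{Conjugate points and curvature along an extremal}
Let $\Pi_\lambda$ be the space of vertical vectors tangent to $\{h=\frac12\}$ at $\lambda$. A time $t>0$ is \emph{conjugate} to $0$, with multiplicity $\ell>0$, if $e^{t\vec h}_*\Pi_{\lambda(0)}\cap\Pi_{\lambda(t)}$ has dimension $\ell$. We call the extremal \emph{regular} if the vectors $F(\dot\gamma(t),X)$ span $\g$ when $t$ runs over any interval, that is, if $q(\cdot)$ has no abnormal segments. On a contact distribution all extremals are regular. For a regular extremal, $\sharp_T$ denotes the number of conjugate times in $(0,T]$ counted with multiplicities. For the others it denotes the index plus the nullity of the second variation (see subsection \ref{ssindex}).

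Two objects enter the estimates. The first is the symmetric operator $\K(t)$ on $\dot\gamma(t)^\perp$ given by
\begin{equation}\label{K}
\la\K X,X\ra=\la R(X,\dot\gamma)\dot\gamma,X\ra-\mu\bigl((\nabla_XF)(\dot\gamma,X)\bigr)+\tfrac14|JX|^2+\tfrac34\la J\dot\gamma,X\ra^2 .
\end{equation}
For $r=1$ this is the magnetic curvature operator of Assenza \cite{As}. To define the second, fix any Euclidean structure on $\g$, not necessarily invariant. Let $A$ be the skew-symmetric operator on $\g$ with $\la A\xi_1,\xi_2\ra=-\mu([\xi_1,\xi_2])$, let $|A|=\sqrt{-A^2}$, and put
\begin{equation}\label{C}
\mathcal C(t)=\sum_{i=1}^N\bigl\la\,|A|\,F(\dot\gamma,e_i),F(\dot\gamma,e_i)\bigr\ra ,
\end{equation}
where $\{e_i\}$ is an orthonormal basis of $\dot\gamma(t)^\perp$. If $G$ is abelian, then $\mathcal C=0$.

\subsection{Statement of the problem}
In \cite[subsection 1.3]{LZ} Li and Zelenko posed the problem of estimating $\sharp_T$ through bounds for $R$ and $F$. Their comparison theorem \cite[section 6]{LZ} solves it under three assumptions: $r=1$, $\mathcal D$ is contact, and $\nabla F=0$. It rests on the curvature maps of the Jacobi curve. These maps also underlie the general comparison theorems of Barilari and Rizzi \cite{BR} and the later results on Sasakian \cite{LLZ}, contact \cite{ABR} and 3-Sasakian \cite{RS} manifolds; see also Grong \cite{Gr}. That approach needs a constant Young diagram. Moreover, already for $r=1$ the curvature maps of a non-uniform field contain four derivatives of $F$.

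Under a lower bound for the Ricci curvature, the diameter was estimated by Nitta and Sekiya \cite{NS} and by Lee \cite{Le} for Sasakian manifolds. Baudoin and Garofalo \cite{BG} did so for structures of Yang--Mills type, using the heat semigroup and two-sided bounds on the field. For linear Hamiltonian systems with constant coefficients, the growth of the number of conjugate points was studied in \cite{ARS}.

We solve the problem with none of the three assumptions of \cite{LZ}. The main results are the following.
\begin{enumerate}
\item If $k\le\K\le K$ and $\mathcal C\le Nc$, then
$$\frac{N\nu_-}{\pi}\,T-N-r\le\sharp_T\le\frac{N\nu_+}{\pi}\,T$$
(Theorem \ref{main1}). For $k>0$ the rates are the positive roots of $\nu_-^2+2\sqrt{c\nu_-}=k$ and $\nu_+^2-2\sqrt{c\nu_+}=K$. They are optimal for all $N,k,K,c$.
\item If only $\tr\K\ge\rho>0$ and $\mathcal C\le C$, then $\sharp_T\ge[\tau T/\pi]-r$ with an explicit $\tau>0$ (Theorem \ref{main2}). Here $[\,\cdot\,]$ is the integer part. The rate $\tau$ is optimal for $C=0$ and for all $C$ above an explicit threshold. For the remaining $C$ we prove optimality only up to a factor $\sqrt2$.
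\item For abelian $G$, and so for all corank 1 structures with a transversal symmetry, there are estimates that are attained for every $T$ (Theorem \ref{abel}). For uniform fields, Theorem \ref{unif} gives the estimate of \cite{LZ} when $J^2$ is scalar. It also gives the exact rate of growth over products of complex space forms, which the estimate of \cite{LZ} does not.
\end{enumerate}
Optimality refers to hypotheses imposed along the given extremal, and is proved in section \ref{secsharp}.

Several ingredients are known. For $r=1$ the normal form of the magnetic Jacobi equation is due to Assenza, Marshall Reber and Terek \cite{AMT}, and a magnetic Bonnet--Myers argument appears in \cite{As}. The interlacing of focal points under reduction by commuting integrals is due to Agrachev, Chtcherbakova and Zelenko \cite{ACZ}. The abelian inequalities are a short step from these works. The main new point is the treatment of the nonlocal term that a nonabelian group adds to the second variation.

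\section{Phase functions for curves in the Lagrange Grassmannian}

Let $H_t(w,z)$ be a smooth family of quadratic forms on $\R^d\times\R^d$ such that $H_t(\cdot,0)$ is positive definite. Let $\Lambda(t)$ be the image of $\Pi=\{z=0\}$ under the flow of $z'=\partial_wH$, $w'=-\partial_zH$. It is spanned by the columns of the matrix solution $(P,Z)$ with $P(0)=I$, $Z(0)=0$. Put
$$\mathcal N_T(H)=\sum_{0<t\le T}\dim\bigl(\Lambda(t)\cap\Pi\bigr).$$
Throughout, $\|\cdot\|$ is the Hilbert--Schmidt norm of a matrix. The first lemma is the classical matrix Pr\"ufer transformation (\cite{At}, \cite{Ar}).

\begin{lemma}\label{prufer}
Let $\mathcal H_t$ be the symmetric matrix of $2H_t$, let $\mathcal P(t)$ be the orthogonal projection onto $\Lambda(t)$, and let $\Theta=\int_0^T\tr(\mathcal H_t\mathcal P(t))\,dt$. Then $\Theta/\pi-d\le\mathcal N_T(H)\le\Theta/\pi$.
\end{lemma}

\begin{proof}
Put $Y=P-iZ$. The matrix $U=\bar YY^{-1}$ is unitary, and $U^{-1}U'=2iQ$ with
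$$Q=(Y^*)^{-1}(P^\top Z'-Z^\top P')Y^{-1}.$$
Here $P^\top Z'-Z^\top P'$ and $Y^*Y$ are the Gram matrices of $2H_t$ and of the Euclidean structure on $\Lambda(t)$. Hence $\tr Q=\tr(\mathcal H_t\mathcal P)$. Write the eigenvalues of $U$ as $e^{2i\theta_j(t)}$, with $\theta_j$ continuous and $\theta_j(0)=0$. Then $\sum_j\theta_j(T)=\Theta$. The kernel of $U-I$ corresponds to $\Lambda(t)\cap\Pi$, and $Q$ is positive definite on it. So each $\theta_j$ meets $\pi\mathbb Z$ only with positive velocity, and $\mathcal N_T(H)=\sum_j[\theta_j(T)/\pi]$.
\end{proof}

Outside a discrete set of times, $\Lambda(t)$ is the graph of the symmetric matrix $\mathcal S=PZ^{-1}$, which satisfies the Riccati equation
\begin{equation}\label{ric}
\la\mathcal S'z,z\ra=-2H_t(\mathcal Sz,z).
\end{equation}
For the Ricci estimate a more flexible notion of phase is needed.

\begin{lemma}\label{phase}
Let $\Phi$ be a smooth, globally Lipschitz function on symmetric matrices with values in $[0,l\pi]$. Suppose that $\Phi$ changes by at most $\pi$ under any perturbation of rank one. If $\frac d{dt}\Phi(\mathcal S(t))\ge\tau$ wherever $\mathcal S(t)$ is defined, then $\mathcal N_T(H)\ge\tau T/\pi-l$.
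\end{lemma}

\begin{proof}
Let $0<t_0<T$ and $\dim\ker Z(t_0)=\ell>0$. For $0\ne v\in\ker Z(t_0)$, the vector $P(t_0)v$ is orthogonal to the image of $Z(t_0)$, because $P^\top Z$ is symmetric. Also $\la Pv,Z'v\ra=2H(Pv,0)>0$ at $t_0$. Thus $Z'(t_0)$ maps $\ker Z(t_0)$ onto a complement of that image. It follows that
$$\mathcal S(t)=\frac{\mathcal R}{t-t_0}+\mathcal S_1(t),$$
with $\mathcal S_1$ smooth and $\mathcal R$ symmetric of rank at most $\ell$. Therefore
$$|\Phi(\mathcal S(t_0+s))-\Phi(\mathcal S(t_0-s))|\le\pi\ell+O(s).$$
Integrating $\frac d{dt}\Phi(\mathcal S)$ between such times, we get $\tau T\le l\pi+\pi\mathcal N_T(H)$.
\end{proof}

\section{The Jacobi equation and the second variation}

\subsection{The Jacobi equation}
Write $X'=\nabla_tX$, and let $X^\perp$ be the component of $X$ orthogonal to $\dot\gamma$. As in \cite{AMT}, consider the metric connection $DX=(X'-\frac12JX)^\perp$ on $\dot\gamma^\perp$. Choose a $D$-parallel orthonormal frame. A normal field $X$ becomes a function $x$ with values in $\R^N$, the operator $\K(t)$ becomes a symmetric matrix, and $F(\dot\gamma,\cdot)$ becomes a linear map $W(t):\R^N\to\g$. In this notation $\mathcal C=\tr(W^\top|A|W)$. Put
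\begin{gather}
\xi(t)=\int_0^tWx,\qquad \mathcal V_T=\{x\in H^1_0([0,T],\R^N):\ \xi(T)=0\},\notag\\
I_T(x)=\int_0^T\bigl(|x'|^2-\la\K x,x\ra+\la A\xi,\xi'\ra\bigr)dt .\label{I}
\end{gather}

\begin{prop}\label{jacobi}
\begin{enumerate}
\item The multiplicity of $T$ as a conjugate time is the dimension of the space of pairs $(x,\eta_0)\in\mathcal V_T\times\g$ such that
\begin{equation}\label{jac}
x''+\K x+W^\top(\eta_0-A\xi)=0 .
\end{equation}
\item For a variation of $q|_{[0,T]}$ by horizontal curves with fixed ends, the normal part $x$ of the variation field lies in $\mathcal V_T$, and the second derivative of the length is $I_T(x)$.
\end{enumerate}
\end{prop}

\begin{proof}
Take a family $q(t,s)$ of horizontal curves with $q(t,0)=q(t)$ and $q(0,s)=q(0)$, and a family $\mu(s)$ of charges. Let $e$ be the unit tangent of $\gamma(\cdot,s)$, and put $\mathcal E=\nabla_te-J\partial_t\gamma$ and $\xi=\varpi(\partial_sq)$. By the definition of $F$,
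\begin{equation}\label{xi}
\partial_t\xi=F(\partial_t\gamma,\partial_s\gamma).
\end{equation}
At $s=0$ this reads $\xi'=Wx$, where $x$ represents $X=(\partial_s\gamma)^\perp$.

The form $\mathcal E\,dt$ does not depend on the parametrization, is orthogonal to $e$, and vanishes at $s=0$. So $\nabla_s\mathcal E|_{s=0}$ is normal, and in computing it we may assume that $\partial_s\gamma=X$ at $s=0$. There we have
$$\nabla_se=(X')^\perp,\qquad \nabla_s\nabla_te=\nabla_t\nabla_se+R(X,\dot\gamma)\dot\gamma,\qquad \nabla_sF=\nabla_XF-[\xi,F].$$
The last identity follows from the equivariance of $F$. Hence, for a normal field $Y$ vanishing at the ends,
$$-\int\la\nabla_s\mathcal E,Y\ra=\mathfrak b(X,Y)+\int\bigl\la\partial_s\mu+A\xi,\,F(\dot\gamma,Y)\bigr\ra,$$
where $\g^*$ is identified with $\g$ and
$$\mathfrak b(X,Y)=\int\la(X')^\perp,Y'\ra-\la R(X,\dot\gamma)\dot\gamma,Y\ra+\mu\bigl((\nabla_XF)(\dot\gamma,Y)\bigr)+\la JX',Y\ra .$$
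Integration by parts gives
$$\mathfrak b(X,Y)-\mathfrak b(Y,X)=\int\mu\bigl((\nabla_XF)(\dot\gamma,Y)+(\nabla_{\dot\gamma}F)(Y,X)+(\nabla_YF)(X,\dot\gamma)\bigr),$$
which vanishes by the Bianchi identity. Further, $\la X',\dot\gamma\ra=-\la X,J\dot\gamma\ra$, so that
$$|(X')^\perp|^2+\la JX',X\ra=|DX|^2-\tfrac14|JX|^2-\tfrac34\la J\dot\gamma,X\ra^2 .$$
By polarization, $\mathfrak b(X,Y)=\int\la DX,DY\ra-\la\K X,Y\ra$. Therefore $\nabla_s\mathcal E$ is the left side of \eqref{jac}, with $\eta_0=-\partial_s\mu$.

For a family of unit speed extremals $\mathcal E=0$, so \eqref{jac} holds, and $(x'(0),\eta_0)$ are linear coordinates on $\Pi_{\lambda(0)}$. The tangential component $\alpha$ of $\partial_s\gamma$ satisfies $\alpha'=\la J\dot\gamma,X\ra=\mu(\xi')$. Thus $\alpha=\mu(\xi)$, and $\partial_sq$ vanishes at $T$ if and only if $x$ and $\xi$ do. This proves (1).

For a variation with fixed ends take $\mu$ constant. By \eqref{xi}, $\int F(\partial_t\gamma,\partial_s\gamma)\,dt=0$ for all $s$. So the first derivative of the length is $-\int\la\mathcal E,\partial_s\gamma\ra$, and one more differentiation gives (2).
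\end{proof}

\subsection{The index}\label{ssindex}
For any smooth triple $(\K,W,A)$, with $A$ constant, let $\sharp_T$ be the maximal dimension of a subspace of $\mathcal V_T$ on which $I_T\le0$. The following standard form of the Morse index theorem shows that this agrees with the definition in the Introduction.

\begin{prop}
For a regular extremal, $\sharp_T$ is the number of conjugate times in $(0,T]$ counted with multiplicities.
\end{prop}

\begin{proof}
Let $\epsilon_1(T)\le\epsilon_2(T)\le\dots$ be the eigenvalues of $I_T$ on $\mathcal V_T$ relative to the $L^2$ norm. They are positive for small $T$, and extension by zero shows that they do not increase. They are continuous, because after rescaling to $[0,1]$ the constraint $x\mapsto\xi(T)$ is surjective and depends continuously on $T$. By the Lagrange multiplier rule, $\ker I_T$ consists of the solutions of \eqref{jac} in $\mathcal V_T$, and by regularity $x$ determines $\eta_0$. So $\dim\ker I_T$ is the multiplicity of $T$.

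It remains to see that each $\epsilon_j$ vanishes at most once. If $\epsilon_j(T_1)=\epsilon_j(T)=0$ with $T_1<T$, the min-max principle gives a nonzero $x\in\ker I_T$ vanishing on $[T_1,T]$. On this interval $\xi=0$ and $W^\top\eta_0=0$, so $\eta_0=0$. Then all Cauchy data of \eqref{jac} vanish at $T$, a contradiction.
\end{proof}

\subsection{Regularization}
Let $z=(x,\xi)$ and $w=(p,\chi)$ range over $\R^N\oplus\g$. For $\eps\ge0$ put
\begin{equation}\label{H}
2H^\eps=|p|^2+\la\K x,x\ra+2\la\eta,Wx\ra+\eps|\eta|^2,\qquad \eta=\chi-\tfrac12A\xi .
\end{equation}

\begin{lemma}\label{reg}
$\sharp_T=\mathcal N_T(H^\eps)$ for all sufficiently small $\eps>0$.
\end{lemma}

\begin{proof}
The function $H^\eps$ is the Legendre transform of half the integrand of
$$I^\eps(x,\xi)=\int_0^T|x'|^2-\la\K x,x\ra+\la A\xi,\xi'\ra+\eps^{-1}|\xi'-Wx|^2 .$$
By the classical Morse index theorem \cite{Du}, $\mathcal N_T(H^\eps)$ is the index plus the nullity of $I^\eps$ on $\mathcal X=H_0^1([0,T],\R^N\oplus\g)$. The space $\mathcal V_T$ is the subspace $\{\xi'=Wx\}$ of $\mathcal X$, and $I^\eps=I_T$ on it. Hence $\sharp_T\le\mathcal N_T(H^\eps)$.

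Conversely, choose a closed subspace $\mathcal X'\subset\mathcal X$ of codimension $\sharp_T$ such that $I_T$ is positive definite on $\mathcal X'\cap\mathcal V_T$. It suffices to show that $I^\eps$ is positive definite on $\mathcal X'$ for small $\eps$. Otherwise there are $\eps_j\to0$ and $z_j\in\mathcal X'$ with $\int|z_j'|^2=1$ and $I^{\eps_j}(z_j)\le0$, and we may assume that $z_j$ converges weakly to some $z$. Then $\xi_j'-Wx_j\to0$ in $L^2$, so $z\in\mathcal X'\cap\mathcal V_T$. Also $I^1(z_j)\le0$ for large $j$. The form $I^1$ is the sum of $\int|z'|^2$ and a weakly sequentially continuous form. So $I_T(z)=I^1(z)\le0$, whence $z=0$. But then $I^1(z_j)\to1$, a contradiction.
\end{proof}

Finally, for $\delta>0$ introduce
\begin{equation}\label{L}
E=\tfrac12|A|+\delta I,\qquad L=\begin{pmatrix}E^{1/2}W\\ \frac12E^{-1/2}AW\end{pmatrix}.
\end{equation}
Since $\frac14A^\top E^{-1}A\le\frac12|A|$, we have
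\begin{equation}\label{Lbound}
\|L\|^2\le\mathcal C+\delta\|W\|^2 .
\end{equation}

\section{Comparison Theorems}

In this section $\lambda:[0,T]\to\{h=\frac12\}$ is any normal extremal, and all bounds are assumed on $[0,T]$.

\subsection{Bounds for the curvature operator}
For $c\ge0$ let $\nu_-(k,c)$ be the nonnegative root of $\nu^2+2\sqrt{c\nu}=\max\{k,0\}$, and let
$$\nu_+(K,c)=\begin{cases}\text{the largest root of }\nu^2-2\sqrt{c\nu}=K,&\text{if }K\ge-c^{2/3},\\ c/|K|,&\text{if }K<-c^{2/3}.\end{cases}$$
Both functions are continuous.

\begin{theor}\label{main1}
If $kI\le\K(t)\le KI$ and $\mathcal C(t)\le Nc$, then
\begin{equation}\label{est1}
\frac{N\nu_-(k,c)}{\pi}\,T-N-r\ \le\ \sharp_T\ \le\ \frac{N\nu_+(K,c)}{\pi}\,T .
\end{equation}
\end{theor}

\begin{remark}
Suppose that the sectional curvature of $B$ lies in $[\mathfrak c,\mathfrak C]$, that $|F|\le f_0$ and $|\nabla F|\le f_1$ on unit vectors, and that $|[\xi_1,\xi_2]|\le|\xi_1||\xi_2|$. Then one can take
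$$k=\mathfrak c-|\mu|f_1,\qquad K=\mathfrak C+|\mu|f_1+|\mu|^2f_0^2,\qquad c=|\mu|f_0^2 .$$
\end{remark}

\begin{proof}
By continuity we may increase $c$ slightly. In view of \eqref{Lbound}, we can therefore assume that $c>0$ and $\|L\|^2\le Nc$ for some $\delta>0$. For $a>0$ make the symplectic change of variables
$$\tilde x=a^{1/2}x,\quad\tilde p=a^{-1/2}p,\quad\tilde\xi=E^{1/2}\xi,\quad\tilde\chi=E^{-1/2}\chi .$$
It preserves $\Pi$. With $v=(\tilde\chi,\tilde\xi)$ we get
$$2H^0=a|\tilde p|^2+a^{-1}\la\K\tilde x,\tilde x\ra+2a^{-1/2}\la v,L\tilde x\ra .$$
Let $\mathcal H^0$ be the matrix of this form. Let $\mathcal P$ be the orthogonal projection onto an arbitrary Lagrangian subspace, split into blocks according to $(\tilde p,\tilde x,v)$. Then
$$\tr(\mathcal H^0\mathcal P)=a\tr\mathcal P_{pp}+a^{-1}\tr(\K\mathcal P_{xx})+2a^{-1/2}\tr(L^\top\mathcal P_{vx}).$$
The standard complex structure maps a Lagrangian subspace to its orthogonal complement, so $\mathcal P_{pp}+\mathcal P_{xx}=I$. Write $\tr\mathcal P_{xx}=N\sin^2\psi$ with $0\le\psi\le\pi/2$. From $\mathcal P^2=\mathcal P$ we obtain
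$$\|\mathcal P_{vx}\|^2\le\tr(\mathcal P_{xx}-\mathcal P_{xx}^2)\le N\sin^2\psi\cos^2\psi .$$
Consequently
\begin{align*}
\tfrac1N\tr(\mathcal H^0\mathcal P)&\le a\cos^2\psi+\tfrac Ka\sin^2\psi+2\sqrt{c/a}\,\sin\psi\cos\psi,\\
\tfrac1N\tr(\mathcal H^0\mathcal P)&\ge a\cos^2\psi+\tfrac ka\sin^2\psi-2\sqrt{c/a}\,\sin\psi\cos\psi .
\end{align*}
So $\frac1N\tr(\mathcal H^0\mathcal P)$ lies between the smaller eigenvalue of $\mathsf M_a(k)$ and the larger eigenvalue of $\mathsf M_a(K)$, where
$$\mathsf M_a(\kappa)=\begin{pmatrix}a&\sqrt{c/a}\\ \sqrt{c/a}&\kappa/a\end{pmatrix}.$$
Passing from $H^0$ to $H^\eps$ changes the trace by $O(\eps)$, uniformly in $\mathcal P$. Letting $\eps\to0$ in Lemmas \ref{prufer} and \ref{reg}, we get \eqref{est1} with these two eigenvalues in place of $\nu_-$ and $\nu_+$, for every $a>0$.

It remains to choose $a$ for each inequality. The lower estimate is trivial if $k\le0$. If $k>0$, take $\nu=\nu_-(k,c)$ and $a=\nu+\sqrt{c/\nu}$. The matrix $\mathsf M_a(k)-\nu I$ has the positive diagonal entries $\sqrt{c/\nu}$ and $\sqrt{c\nu}/a$, and zero determinant. So $\nu$ is the smaller eigenvalue of $\mathsf M_a(k)$.

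If $K>-c^{2/3}$, then $\nu=\nu_+(K,c)>c^{1/3}$, so $a=\nu-\sqrt{c/\nu}$ is positive. The same computation for $\nu I-\mathsf M_a(K)$ shows that $\nu$ is the larger eigenvalue of $\mathsf M_a(K)$. Finally, let $K\le-c^{2/3}$. The eigenvalues of $\mathsf M_a(K)$ are the roots of $(\nu-a)(a\nu-K)=c$, and the larger one tends to $c/|K|$ as $a\to0$.
\end{proof}

\subsection{A bound for the trace}
For $C\ge0$ and $\tau>0$ put
$$\Psi_C(\tau)=\inf_{a>N\tau}\Bigl(a\tau+\frac C{a-\tau}\Bigr)=\begin{cases}\tau^2+2\sqrt{C\tau},&\text{if }C\ge(N-1)^2\tau^3,\\[1mm] N\tau^2+\dfrac C{(N-1)\tau},&\text{otherwise.}\end{cases}$$
This is an increasing homeomorphism of $(0,\infty)$.

\begin{theor}\label{main2}
If $\tr\K(t)\ge\rho>0$ and $\mathcal C(t)\le C$, then
\begin{equation}\label{est2}
\sharp_T\ge\Bigl[\frac{\tau T}\pi\Bigr]-r,\qquad\text{where }\Psi_C(\tau)=\rho .
\end{equation}
In particular, for abelian $G$ one has $\sharp_T\ge\bigl[\frac T\pi\sqrt{\rho/N}\bigr]-r$.
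\end{theor}

\begin{proof}
Adding a small positive multiple of $I$ to $\K$ does not change $\sharp_T$, since the spectrum of $I_T$ is discrete. So we may assume that $\tr\K\ge\rho_1>\rho$. Choose $\tau_1>\tau$, $a>N\tau_1$ and $C_1>C$ such that
\begin{equation}\label{choice}
a\tau_1+\frac{C_1}{a-\tau_1}\le\rho_1 ,
\end{equation}
and choose $\delta$ in \eqref{L} so that $\|L\|^2\le C_1$.

\textbf{Step 1} (the phase). For a symmetric matrix
$\mathcal S=\left(\begin{smallmatrix}S_0&b^\top\\ b&\Sigma\end{smallmatrix}\right)$ on $\R^N\oplus\g$ put
$$\Gamma=\Sigma+iE,\qquad y=\Gamma^{-1}b,\qquad S=S_0-b^\top y,\qquad\zeta=\tr S+ia .$$
Write $S=U+iV$ with $U,V$ real symmetric. Then $V=y^*Ey\ge0$. Put $u=\tr U$, $v=\tr V$ and $s=v+a$, so that $\zeta=u+is$. Define
$$\Phi(\mathcal S)=\arg\det\Gamma+\arg\zeta .$$
Here $\arg\det\Gamma=\sum_j\arg(\varsigma_j+i)$, where the $\varsigma_j$ are the eigenvalues of $E^{-1/2}\Sigma E^{-1/2}$, and all arguments are taken in $(0,\pi)$. Thus $0<\Phi<(r+1)\pi$. We have
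\begin{equation}\label{dphi}
d\Phi=\im\Bigl(\tr(\Gamma^{-1}d\Sigma)+\zeta^{-1}\tr\bigl(dS_0-2y^\top db+y^\top d\Sigma\,y\bigr)\Bigr).
\end{equation}
The operator norm of $\Gamma^{-1}$ is at most $1/\delta$, and $|\zeta|\ge a+\delta\|y\|^2$. So $\Phi$ is globally Lipschitz.

Now restrict $\zeta\det\Gamma$ to a line $\mathcal S+\sigma ff^\top$, where $f$ is a real vector. By the Schur formula it is a linear combination of minors of $\mathcal S+\sigma ff^\top+i\diag(0,E)$, so it is an affine function of $\sigma$. It has no zeros with $\im\sigma\ge0$. Indeed, for such $\sigma$ we still have $\im\Gamma>0$, and the Schur complement $S$ of a matrix with nonnegative imaginary part has nonnegative imaginary part. Hence $\Phi$ does not increase along the line, and changes along it by at most $\pi$. In particular, $\Phi$ is nonincreasing for the usual order on symmetric matrices.

\textbf{Step 2} (the Riccati equation). Let $\mathcal S(t)$ solve \eqref{ric} for $H^\eps$. The term $\eps|\eta|^2$ adds a nonpositive matrix to $\mathcal S'$, which can only increase $\Phi'$. So in estimating $\Phi'$ from below we may take $\eps=0$. Then
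$$S_0'=-S_0^2-\K-b^\top W-W^\top b,\qquad b'=-bS_0-(\Sigma+\tfrac12A)W,\qquad\Sigma'=-bb^\top .$$
Substitute this in \eqref{dphi} and use $\Sigma y=b-iEy$. The result is
$$\Phi'=v-\im\frac{\tr S^2+\tr\K+e}{\zeta},\qquad e=2\tr\bigl(W^\top(iE+\tfrac12A)y\bigr).$$
By the Cauchy--Schwarz inequality, $|e|\le2\|L\|\,\|E^{1/2}y\|\le2\sqrt{C_1v}$.

\textbf{Step 3} (the estimate). Since $\|V\|\le v$ and $\tr(U-\frac usV)=\frac{ua}s$, we have
\begin{align*}
-|\zeta|^2\im\frac{\tr S^2}\zeta&=s\|U\|^2-s\|V\|^2-2u\tr(UV)\\
&=s\Bigl\|U-\frac usV\Bigr\|^2-\frac{|\zeta|^2}s\|V\|^2\ \ge\ \frac{u^2a^2}{Ns}-\frac{|\zeta|^2v^2}s .
\end{align*}
Put $\varrho=s/|\zeta|\in(0,1]$. Using $sv-v^2=av$, we obtain
$$s\,\Phi'\ge av+\frac{a^2}N(1-\varrho^2)+\rho_1\varrho^2-2\varrho\sqrt{C_1v}.$$
Moreover $2\varrho\sqrt{C_1v}\le(a-\tau_1)v+\varrho^2C_1/(a-\tau_1)$. Together with $a>N\tau_1$ and \eqref{choice}, this gives
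$$s\,\Phi'\ge\tau_1v+a\tau_1(1-\varrho^2)+a\tau_1\varrho^2=\tau_1s .$$
By Lemmas \ref{phase} and \ref{reg}, $\sharp_T\ge\tau_1T/\pi-r-1>\tau T/\pi-r-1$. Since $\sharp_T$ is an integer, \eqref{est2} follows.
\end{proof}

\subsection{Abelian groups and corank 1 structures}
Let $\Omega$ be a constant symmetric matrix with eigenvalues $\omega_j$. Put $z_T(\Omega)=\sum_{\omega_j>0}[T\sqrt{\omega_j}/\pi]$, and let $Z_T(\Omega,W)$ be the number $\sharp_T$ of the triple $(\Omega,W,0)$.

\begin{theor}\label{abel}
Let $G$ be abelian. If $\Omega_-\le\K(t)\le\Omega_+$ for constant symmetric matrices $\Omega_\pm$, then
\begin{equation}\label{est3}
z_T(\Omega_-)-r\le Z_T(\Omega_-,W)\le\sharp_T\le Z_T(\Omega_+,W)\le z_T(\Omega_+).
\end{equation}
In particular, for an arbitrary corank 1 structure with a transversal symmetry, the bounds $0\le kI\le\K\le KI$ imply
$$N\Bigl[\frac{T\sqrt k}\pi\Bigr]-1\le\sharp_T\le N\Bigl[\frac{T\sqrt K}\pi\Bigr].$$
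\end{theor}

\begin{proof}
Here $A=0$. The inner inequalities hold because \eqref{I} is monotone in $\K$. The outer ones hold because $z_T(\Omega)$ is the index plus the nullity of $\int|x'|^2-\la\Omega x,x\ra$ on $H^1_0$, in which $\mathcal V_T$ has codimension at most $r$.
\end{proof}

Consider the case $r=1$, $N=2d-1$, $W=(1,0,\dots,0)$, $\Omega=\diag(\omega_b,\omega_c,\dots,\omega_c)$, and denote $Z_T(\Omega,W)$ by $Z^d_T(\omega_b,\omega_c)$. Equation \eqref{jac} then reduces to $\xi^{(4)}+\omega_b\xi''=0$ and $x_j''+\omega_cx_j=0$ for $j\ge2$. This is the model equation of \cite[section 6]{LZ}, so $Z_T^d$ is the function $Z_T$ computed explicitly there for $\dim M=2d+1$.

Now let $r=1$, let $\mathcal D$ be contact and let $\nabla F=0$, as in \cite{LZ}. Write $F(X,Y)=\la J_0X,Y\ra$. The eigenbundles $\mathcal B_1,\dots,\mathcal B_l$ of $J_0^2$ are parallel, so $B$ is locally the corresponding Riemannian product. On $\mathcal B_j$ we have $J_0=b_jI_j$, where $b_j>0$ and $I_j$ is a parallel complex structure. Put $\beta_j=\mu b_j$, and let $2d_j$ be the rank of $\mathcal B_j$. Choose a unit section $e_j$ of $\mathcal B_j$ along $\gamma$, with $e_j'=Je_j$, such that the $\mathcal B_j$-component of $\dot\gamma$ is a constant multiple of $e_j$.

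\begin{theor}\label{unif}
Suppose that for every $X=xI_je_j+y$, where $y\in\mathcal B_j$ is orthogonal to $e_j$ and $I_je_j$,
$$\mathfrak c_jx^2+\mathfrak c_j'|y|^2\le\la R(X,\dot\gamma)\dot\gamma,X\ra\le\mathfrak C_jx^2+\mathfrak C_j'|y|^2 .$$
Then
$$\sum_{j=1}^lZ_T^{d_j}\bigl(\mathfrak c_j+\beta_j^2,\mathfrak c_j'+\tfrac14\beta_j^2\bigr)\le\sharp_T\le\sum_{j=1}^lZ_T^{d_j}\bigl(\mathfrak C_j+\beta_j^2,\mathfrak C_j'+\tfrac14\beta_j^2\bigr)+l-1 .$$
\end{theor}

\begin{remark}
For $l=1$ this is the estimate of \cite{LZ}. Over a product of complex space forms, the constants can be chosen so that the two sides differ by $l-1$ for all $T$. For example, over the flat $\mathbb C^2$ with $b_1<b_2$ we get $\sharp_T=(b_1+b_2)|\mu|T/\pi+O(1)$. In this example the lower and upper estimates of \cite{LZ} have at best $2b_1$ and $2b_2$ in place of $b_1+b_2$.
\end{remark}

\begin{proof}
Consider all fields $X=X^\perp+\alpha\dot\gamma$ that vanish at the ends and satisfy $\int F(\dot\gamma,X)=0$. Put
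$$\mathcal I(X)=\int|X'|^2+\la JX',X\ra-\la R(X,\dot\gamma)\dot\gamma,X\ra .$$
Integration by parts gives $\mathcal I(X)=I_T(X^\perp)+\int(\alpha'-\la J\dot\gamma,X^\perp\ra)^2$. The function $\alpha-\int_0^t\la J\dot\gamma,X^\perp\ra$ is an arbitrary element of $H_0^1$, so the index plus the nullity of $\mathcal I$ is $\sharp_T$.

Write $X=\sum_j(\alpha_je_j+X_j)$ with $X_j=x_jI_je_j+y_j$ as in the statement. In the same way,
\begin{multline*}
\mathcal I(X)=\sum_j\int(\alpha_j'-\beta_jx_j)^2+x_j'^2-\beta_j^2x_j^2\\
+|y_j'-\tfrac12Jy_j|^2-\tfrac14\beta_j^2|y_j|^2-\la R(X_j,\dot\gamma)\dot\gamma,X_j\ra .
\end{multline*}
The constraint is a nontrivial linear relation among the numbers $\int x_j$. So the subspace where all of them vanish has codimension $l-1$. On this subspace the terms $(\alpha_j'-\beta_jx_j)^2$ split off as a positive definite summand. In frames parallel for $\nabla_t-\frac12J$, the rest lies between the direct sums of the lower and of the upper model forms.
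\end{proof}

\section{Sharpness of the estimates}\label{secsharp}

\begin{theor}\label{sharp}
Fix $N\ge1$. In each item below there is a regular extremal of a principal connection that satisfies the hypotheses of the quoted theorem and has the stated property.
\begin{enumerate}
\item In Theorem \ref{main1}, for any $k\le K$, any $c\ge0$ and either choice of sign, $\sharp_T=N\nu_\pm T/\pi+O(1)$ as $T\to\infty$.
\item In Theorem \ref{main2}, if $C\ge(N-1)^2\tau^3$, then $\sharp_T=\tau T/\pi+O(1)$ as $T\to\infty$.
\item In Theorem \ref{main2}, for $C=0$ and any given $r$ and $T$, $\sharp_T=\max\{[\tau T/\pi]-r,0\}$.
\item In Theorem \ref{abel}, for any given $r$ and $T$, $\sharp_T$ takes either of the values $z_T(\Omega_+)$ and $\max\{z_T(\Omega_-)-r,0\}$.
\end{enumerate}
\end{theor}

\begin{remark}
As $c\to\infty$ we have $\nu_-\to0$ and $\nu_+\to\infty$. So for nonabelian groups the operator $\K$ alone controls the growth of $\sharp_T$ from neither side. If $0<C<(N-1)^2\tau^3$, then $\tau>\sqrt{\rho/(2N-1)}$, while by (3) the best rate is at most $\sqrt{\rho/N}$. We do not determine it in this range. Neither do we determine the best rates for each individual nonabelian group: item (1) uses $G=SU(2)^N$, and item (2) uses $G=SU(2)$.
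\end{remark}

\begin{proof}
\textbf{Step 1} (realization). Let $G$, $\mu$ and real analytic $\K(t)$, $W(t)$ be given, where the images of the maps $W(t)$ together span $\g$. Near the axis $x=0$ of $\R\times\R^N$ take the metric
$$\phi^2dt^2+|dx|^2,\qquad\phi=1-\mu(W(t)x)-\tfrac12\la\K(t)x,x\ra .$$
On the trivial $G$-bundle take the connection with potential $-W(t)x\,dt$. Along the unit section $F=dt\wedge W\,dx$. The axis is horizontal, and $\nabla_t\dot\gamma=-{\rm grad}\,\phi=J\dot\gamma$ on it. So it is an extremal with charge $\mu$. By analyticity it is regular, and $\mathcal D$ is bracket generating near it.

The frame $\{\partial_{x_i}\}$ is $D$-parallel along the axis. For normal $X$ we have $\la R(X,\dot\gamma)\dot\gamma,X\ra=\la\K X,X\ra$ and
$$\mu\bigl((\nabla_XF)(\dot\gamma,X)\bigr)=|JX|^2=\la J\dot\gamma,X\ra^2=\mu(WX)^2 .$$
Thus the last three terms of \eqref{K} cancel, and the extremal has the prescribed $\K$ and $W$.

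\textbf{Step 2} (a rotating field). Let $N=1$ and $G=SU(2)$. Identify $\g$ with $\mathbb C\oplus\R$ endowed with the vector product, and let $\mu$ be the last coordinate. Then $A$ is multiplication by $-i$ on $\mathbb C$ and is zero on $\R$. For $c,\nu>0$ and $\kappa\in\R$ take
$$\K=\kappa,\qquad W(t)x=(\sqrt c\,e^{i\nu t}x,\,x).$$
Then $\mathcal C=c$. Let $\nu T\in2\pi\mathbb N$, and expand $x=\sum x_\omega e^{i\omega t}$ over $\omega\in\frac{2\pi}T\mathbb Z$. Among real periodic functions, $\mathcal V_T$ is given by $x(0)=0$ and $x_0=x_{\pm\nu}=0$. Since $|x_\omega|=|x_{-\omega}|$,
$$I_T(x)=T\sum_\omega\Bigl(\omega^2-\kappa-\frac c{\omega+\nu}\Bigr)|x_\omega|^2=T\sum_\omega\frac{(\omega^2-\kappa)(\nu^2-\omega^2)-c\nu}{\nu^2-\omega^2}\,|x_\omega|^2 .$$
Suppose that
\begin{equation}\label{cond}
(\omega^2-\kappa)(\nu^2-\omega^2)\le c\nu\quad\text{for all }\omega\in\R .
\end{equation}
Then, with at most four exceptions, the coefficients are negative for $|\omega|<\nu$ and positive for $|\omega|>\nu$. So $\sharp_T=\nu T/\pi+O(1)$, and by monotonicity this holds for all $T$.

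The left side of \eqref{cond} is at most $(\nu^2-\kappa)^2/4$. Hence \eqref{cond} holds for $(\kappa,\nu)=(k,\nu_-(k,c))$ if $k>0$, and for $(K,\nu_+(K,c))$ if $K\ge-c^{2/3}$. If $\kappa=K<-c^{2/3}$ and $\nu=c/|K|$, then $\nu^2<|K|$. The left side is then maximal at $\omega=0$, where it equals $c\nu$.

The direct sum of $N$ copies of this triple proves (1) when $c>0$ and $\nu_\pm>0$. In the remaining cases of (1), take $G=\R$ and $\K=kI$ or $KI$, and use \eqref{est3}. In (2) we have $\tau=\nu_-(\rho,C)$. If $C>0$, use one copy with $\kappa=\rho$ and $c=C$ for $x_1$, and let $\K$ and $W$ vanish on the other coordinates. If $C=0$, then $N=1$ and (1) applies.

\textbf{Step 3} (abelian examples). Let $G=\R^r$ and let $\K$ be analytic. Suppose that $-\frac{d^2}{dt^2}-\K$ has $m$ nonpositive Dirichlet eigenvalues on $[0,T]$. If the rows of $W$ are the first $r$ eigenfunctions, then $\sharp_T=\max\{m-r,0\}$. If they are $r$ independent eigenfunctions with positive eigenvalues, then $\sharp_T=m$. Taking $\K=\Omega_\pm$ proves (4).

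For (3) let $j=[\tau T/\pi]$, where $\tau^2=\rho/N$. In view of \eqref{est2}, it suffices to find $\K$ with $\tr\K=\rho$ and $m\le j$. The points $t_i=iT/(j+1)$, $1\le i\le j$, cut $[0,T]$ into intervals shorter than $\pi/\tau$. By the compactness argument of Lemma \ref{reg}, the form
$$\int\bigl(|x'|^2-\tau^2|x|^2\bigr)+\beta\sum_i|x(t_i)|^2$$
is coercive on $H_0^1$ for large $\beta$. Put
$$\K(t)=\tau^2I+\beta\sum_i\varphi(t-t_i)\diag(N-1,-1,\dots,-1),$$
where $\varphi$ is a centered Gaussian density. Consider the subspace $x_1(t_1)=\dots=x_1(t_j)=0$, of codimension $j$. As the variance of $\varphi$ tends to zero, $\int|x'|^2-\la\K x,x\ra$ converges on this subspace, in norm, to the coercive form above. So $m\le j$ for small variance.
\end{proof}

\section{Consequences for Yang--Mills fields}

For a Yang--Mills field the term with $\nabla F$ in \eqref{K} has zero trace. Therefore
\begin{equation}\label{YM}
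\tr\K=\Ric(\dot\gamma,\dot\gamma)+\tfrac14\|J\|^2+\tfrac12|J\dot\gamma|^2\ge\Ric(\dot\gamma,\dot\gamma).
\end{equation}

\begin{cor}\label{BM}
Let $F$ be a Yang--Mills field and let $\Ric\ge\rho>0$ on $B$. In items (2) and (3) assume that the sub-Riemannian distance is complete.
\begin{enumerate}
\item For any $G$, a regular extremal with $\mathcal C\le C$ has at least $j$ conjugate times in $(0,(r+j)\pi/\tau]$ whenever it is defined on this interval. Here $\Psi_C(\tau)=\rho$.
\item If $G$ is abelian, then $\diam M\le(r+1)\pi\sqrt{N/\rho}$.
\item If $M$ is Sasakian, that is, $r=1$, $\nabla F=0$ and $J_0^2$ is scalar, then also $\diam M\le\pi\sqrt{(N+9)/\rho}$.
\end{enumerate}
\end{cor}

\begin{proof}
Item (1) follows from \eqref{YM} and Theorem \ref{main2}.

For the other items we use a theorem of Agrachev \cite{Ag} (see also \cite[Chapter 11]{ABB}). It says that in a complete sub-Riemannian manifold any given point is joined to a dense set of points by minimizers that are normal, are not abnormal, and have non-conjugate endpoints. Let $T$ be the length of such a minimizer. The endpoint map is a submersion at it, so every smooth $x\in\mathcal V_T$ comes from a variation with fixed ends. By Proposition \ref{jacobi}, $I_T\ge0$ and $\ker I_T=0$. Thus $\sharp_T=0$, and Theorem \ref{main2} gives (2).

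In the Sasakian case $J_0\dot\gamma$ is $D$-parallel. So the frame $e_1,\dots,e_N$ can be chosen in such a way that the constraint is $\int x_1=0$. With $f=\sin(\pi t/T)$, the fields
$$f\cos(3\pi t/T)\,e_1,\quad f\sin(3\pi t/T)\,e_1,\quad fe_2,\ \dots,\ fe_N$$
lie in $\mathcal V_T$. The sum of the values of $I_T$ on them is
$$\int Nf'^2+\Bigl(\frac{9\pi^2}{T^2}-\tr\K\Bigr)f^2\le\frac T2\Bigl(\frac{(N+9)\pi^2}{T^2}-\rho\Bigr).$$
This sum is positive, and (3) follows.
\end{proof}

Unlike the bound of \cite{BG}, item (2) involves no constants that measure the size or the nondegeneracy of $F$. For $r=1$ it extends the Sasakian bound of \cite{NS} to all harmonic magnetic fields. Item (3) is better than item (2) for $N\ge5$. The Hopf fibration over a complex projective space has diameter $\pi\sqrt{(N+3)/\rho}$. So item (2) is sharp for $N=r=1$, and item (3) is asymptotically sharp as $N\to\infty$.

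\end{document}
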